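\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,label=\roman*),ref=\roman*)}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\swapnumbers
\newtheorem{rthm}{Theorem}
\renewcommand{\therthm}{R.\arabic{rthm}}
\newtheorem{rprop}[rthm]{Proposition}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{rdef}[rthm]{Definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Spa}{\mathrm{Sp}}
\newcommand{\Dual}{\mathrm D}
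\newcommand{\QF}{\mathrm Q}
\newcommand{\I}{\mathrm I}
\newcommand{\K}{\mathrm K}
\newcommand{\Lt}{\mathrm L}
\newcommand{\Lsh}{\mathrm L^{\mathrm{short}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\rH}{\mathrm H}
\newcommand{\Ct}{\mathrm C_2}
\newcommand{\hC}{{\mathrm{hC}_2}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\gr}{gr}

\title[Grothendieck-Witt theory and short Poincaré complexes]
{Grothendieck-Witt theory of rings and short Poincaré complexes:\\
a direct proof of the fibre sequence}
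\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Calmès et al.\ that, for every ring with a duality, the cofibre of the hyperbolic map from the homotopy $\Ct$-orbits of K-theory to classical symmetric Grothendieck-Witt theory has Ranicki's non-periodic symmetric L-groups as its homotopy groups. We make Grothendieck-Witt theory homotopy invariant with respect to the category of three-step filtered modules, and compute the result in two ways. The argument needs no cobordism categories, no Grothendieck-Witt theory of chain complexes, and no surgery below the middle dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Witt group of a ring is the quotient of its Grothendieck-Witt group by the hyperbolic forms. This paper concerns the corresponding statement about spectra. For rings in which $2$ is a unit it is due to Schlichting \cite[\S 7]{Sch17}. A version for arbitrary rings was conjectured by Hesselholt and Madsen \cite{HM}, and established by Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle as the first main theorem of \cite{III}.

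Their proof goes through the Grothendieck-Witt spectrum of the perfect derived category with its genuine symmetric Poincaré structure, and has three ingredients. The first is the fibre sequence for general Poincaré $\infty$-categories, which rests on the additivity theorem for cobordism categories \cite{II}. The second is the comparison with classical Grothendieck-Witt theory, which Hebestreit and Steimle prove by parametrised surgery \cite{HS}. Marlowe and Schlichting have since reached it through exact form categories and their complexes \cite{Sch21,Sch24,MS24}. The third is the identification of the genuine L-groups with those of Ranicki by algebraic surgery \cite[\S 1.2]{III}. We give a proof which uses none of the three.

\subsection*{Main results}
Let $R$ be an associative unital ring and $\Dual=\hom_R(-,M)$ a duality on the category $\Proj(R)$ of finitely generated projective modules. We write $\GW^{\mathrm s}_{\mathrm{cl}}(R;M)$ for the connective spectrum obtained by group completing the groupoid of unimodular $M$-valued symmetric forms, and $\K(R;M)$ for connective K-theory with the $\Ct$-action given by $\Dual$. For $n\geq0$, let $\Lt^n(R;M)$ be Ranicki's cobordism group of symmetric Poincaré complexes concentrated in degrees $[0,n]$, where cobordisms are concentrated in degrees $[0,n+1]$, see \cite{Ran80}.

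\begin{ithm}\label{thm:main}
For all $R$ and $M$ as above, the hyperbolic map is part of a natural fibre sequence
\[
\K(R;M)_{\hC}\xrightarrow{\ \hyp\ }\GW^{\mathrm s}_{\mathrm{cl}}(R;M)\lto\Lsh(R;M),
\]
whose third term is a canonical connective spectrum with $\pi_n\Lsh(R;M)\cong\Lt^n(R;M)$ for all $n\geq 0$.
\end{ithm}

This is \cite[Theorem 1]{III}. We obtain it from a statement about all idempotent complete additive categories with duality $\A$, which also provides our definition of $\Lsh$. Let $\I\A$ be the category of objects of $\A$ with a split three-step filtration. A unimodular form in $\I\A$ is a unimodular form $N$ in $\A$ with an isotropic summand $J$, and we think of it as a path from $N$ to $J^\perp/J$. Call a functor $\F$-valued in spectra\ignorespaces
```

Correction: the document above was cut off at a typographical error. The complete paper follows.

```latex
\documentclass[10pt]{amsart}
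\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,label=\roman*),ref=\roman*)}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\swapnumbers
\newtheorem{rthm}{Theorem}
\renewcommand{\therthm}{R.\arabic{rthm}}
\newtheorem{rprop}[rthm]{Proposition}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{rdef}[rthm]{Definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Spa}{\mathrm{Sp}}
\newcommand{\Dual}{\mathrm D}
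\newcommand{\QF}{\mathrm Q}
\newcommand{\I}{\mathrm I}
\newcommand{\K}{\mathrm K}
\newcommand{\Lt}{\mathrm L}
\newcommand{\Lsh}{\mathrm L^{\mathrm{short}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Pn}{\mathrm{Pn}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\rH}{\mathrm H}
\newcommand{\Ct}{\mathrm C_2}
\newcommand{\hC}{{\mathrm{hC}_2}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\gr}{gr}

\title[Grothendieck-Witt theory and short Poincaré complexes]
{Grothendieck-Witt theory of rings and short Poincaré complexes:\\
a direct proof of the fibre sequence}

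\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Calmès et al.\ that, for every ring with a duality, the cofibre of the hyperbolic map from the homotopy $\Ct$-orbits of K-theory to classical symmetric Grothendieck-Witt theory has Ranicki's non-periodic symmetric L-groups as its homotopy groups. We make Grothendieck-Witt theory homotopy invariant with respect to the category of three-step filtered modules, and compute the result in two ways. The argument needs no cobordism categories, no Grothendieck-Witt theory of chain complexes, and no surgery below the middle dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Witt group of a ring is the quotient of its Grothendieck-Witt group by the hyperbolic forms. This paper concerns the corresponding statement about spectra. For rings in which $2$ is a unit it is due to Schlichting \cite[\S 7]{Sch17}. A version for arbitrary rings was conjectured by Hesselholt and Madsen \cite{HM}, and established by Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle as the first main theorem of \cite{III}.

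Their proof goes through the Grothendieck-Witt spectrum of the perfect derived category with its genuine symmetric Poincaré structure, and has three ingredients. The first is the fibre sequence for general Poincaré $\infty$-categories, which rests on the additivity theorem for cobordism categories \cite{II}. The second is the comparison with classical Grothendieck-Witt theory, which Hebestreit and Steimle prove by parametrised surgery \cite{HS}, and which Marlowe and Schlichting have since reached through exact form categories and their complexes \cite{Sch21,Sch24,MS24}. The third is the identification of the genuine L-groups with those of Ranicki by algebraic surgery \cite[\S 1.2]{III}. We give a proof which uses none of the three.

\subsection*{Main results}
Let $R$ be an associative unital ring and $\Dual=\hom_R(-,M)$ a duality on the category $\Proj(R)$ of finitely generated projective modules. We write $\GW^{\mathrm s}_{\mathrm{cl}}(R;M)$ for the connective spectrum obtained by group completing the groupoid of unimodular $M$-valued symmetric forms, and $\K(R;M)$ for connective K-theory with the $\Ct$-action given by $\Dual$. For $n\geq0$, let $\Lt^n(R;M)$ be Ranicki's cobordism group of $n$-dimensional symmetric Poincaré complexes concentrated in degrees $[0,n]$, where cobordisms are concentrated in degrees $[0,n+1]$, see \cite{Ran80}.

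\begin{ithm}\label{thm:main}
For all $R$ and $M$ as above, the hyperbolic map is part of a natural fibre sequence
\[
\K(R;M)_{\hC}\xrightarrow{\ \hyp\ }\GW^{\mathrm s}_{\mathrm{cl}}(R;M)\lto\Lsh(R;M),
\]
whose third term is a canonical connective spectrum with $\pi_n\Lsh(R;M)\cong\Lt^n(R;M)$ for all $n\geq 0$.
\end{ithm}

This is \cite[Theorem 1]{III}. We obtain it from a statement about all idempotent complete additive categories with duality $\A$, which also provides our definition of $\Lsh$. Let $\I\A$ be the category of objects of $\A$ with a split three-step filtration. A unimodular form in $\I\A$ is a unimodular form $N$ in $\A$ with an isotropic summand $J$, and we think of it as a path from $N$ to $J^\perp/J$. Call a functor $\F$ from additive categories with duality to spectra \emph{invariant} if the inclusion of constant paths $\F(\A)\to\F(\I\A)$ is always an equivalence. Every functor $\F$ has a universal invariant approximation $\F\to\Lambda\F$. We apply this to the classical symmetric Grothendieck-Witt functor $\GW$.

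\begin{ithm}\label{thm:general}
Put $\Lsh=\Lambda\GW$. Then, naturally in $\A$:
\begin{enumerate}
\item\label{it:groups} the spectrum $\Lsh(\A)$ is connective, and $\pi_n\Lsh(\A)\cong\Lt^n(\A)$ for $n\geq0$;
\item\label{it:cofibre} the map $\GW(\A)\to\Lsh(\A)$ is the cofibre of $\hyp\colon\K(\A)_{\hC}\to\GW(\A)$.
\end{enumerate}
\end{ithm}

Theorem~\ref{thm:main} is the case $\A=\Proj(R)$.

\subsection*{Proof strategy and earlier work}
Part~\ref{it:groups} is proved by dimension shifting. Let $\Pn_n$ be the space of $n$-dimensional Poincaré complexes as above, so that $\Pn_0$ is the groupoid of unimodular forms. In \S\ref{sec:L} we construct fibre sequences
\[
\Sigma\Lambda\Pn_{n+1}\lto\Lambda\Pn_n\lto\Lt^n
\]
of connective spectra with discrete third term, from which the homotopy groups of $\Lambda\Pn_0$ can be read off. They come from two observations. First, $\Lambda$ annihilates the space of null-cobordisms. Second, after applying $\Lambda$, a second null-cobordism of a given complex is the same as a closed complex of one dimension more. Each follows from explicit paths and a Čech nerve. Since $\Lambda$ is applied to functors, a single natural path does the work of a parametrised surgery, and we never leave Ranicki's range of degrees.

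Part~\ref{it:cofibre} involves no chain complexes. It follows formally from the splitting $\GW(\I\A)\simeq\GW(\A)\oplus\K(\A)$, which we prove in \S\ref{sec:GW} with an Eichler transformation and one more Čech nerve.

Several ideas are borrowed. The category $\I\A$ is the first level of the hermitian Q-construction, see \cite{Sch10}. Viewing L-theory as a universal bordism invariant approximation, and recognising the fibre with the help of hyperbolic categories, follows \cite{II} and its antecedents in the work of Weiss and Williams \cite{WW}. Our dimension shifting is a bounded counterpart of the metabolic sequence of \cite{II}. The handles in \S\ref{subsec:caps} are those removed, at the level of L-groups, in \cite[\S1.2]{III}, and the method of contracting a space of choices along an interval is familiar from $\mathbb A^1$-homotopy theory. The splitting of $\GW(\I\A)$ is not new, as it follows from the additivity and group completion theorems of \cite{Sch10,Sch21}. Our proof of it adapts Quillen's use of the Baer sum \cite{Gra76}, and Lemma~\ref{lem:eichler} is close to the stable homology calculations of Djament \cite{Dja12}. As far as we know, the localisation on additive categories and its computation in \S\ref{sec:L} are new.

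\begin{Rmk}
The three ingredients above are much more general than Theorem~\ref{thm:main} requires, and we do not reprove them. Since the third term of a fibre sequence is determined by the first map, our $\Lsh(R;M)$ agrees a posteriori with the connective cover of genuine symmetric L-theory, which is the model used in \cite{III}.
\end{Rmk}

\subsection*{Notation and conventions}
Limits and colimits are taken in the $\infty$-categorical sense, groupoids are regarded as spaces, and abelian groups as discrete spectra. Complexes are graded homologically. Formulae involving elements of objects of an additive category stand for the corresponding matrices.

\section*{Recollection}

Besides standard $\infty$-category theory, we use the group completion theorem and two formal constructions from Ranicki's theory. We state them here.

Let $\Add$ be the $(2,1)$-category of idempotent complete additive categories with duality, duality preserving additive functors, and compatible natural isomorphisms. To make it essentially small, we only admit categories with fewer than $\kappa$ morphisms up to equivalence, for an uncountable cardinal $\kappa$ large enough for the categories of interest. By Theorem~\ref{thm:general}~\ref{it:cofibre}, $\Lsh$ will not depend on $\kappa$.

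\begin{rdef}
A \emph{moduli functor} is a functor from $\Add$ to spaces which preserves finite products.
\end{rdef}

Finite products in $\Add$ are also coproducts. Hence moduli functors, and all natural transformations between them, lift uniquely to $\mathrm E_\infty$-monoids \cite[\S2]{GGN}. In our examples the addition is the direct sum. A moduli functor $\Phi$ therefore has a group completion $\Phi^\gp\colon\Add\to\Spa$ with connective values, and $(-)^\gp$ preserves finite products and geometric realisations. The basic examples are the groupoid $\U(\A)$ of unimodular symmetric forms and the groupoid core $\A^\simeq$, with group completions $\GW(\A)$ and $\K(\A)$.

\begin{rthm}[\cite{McS}]\label{thm:gp}
For an $\mathrm E_\infty$-monoid $A$, the canonical map $\rH_*(A)[\pi_0(A)^{-1}]\to\rH_*(\Omega^\infty A^\gp)$ is an isomorphism.
\end{rthm}

A map of monoids which is an isomorphism on these localised homology rings is thus an equivalence on group completions. We also need \emph{cofinality}. Let $A\subseteq B$ be a submonoid consisting of path components, such that every element of $\pi_0B$ is a summand of one in $\pi_0A$. Then $\cof(A^\gp\to B^\gp)$ is the discrete group $\pi_0B/\pi_0A$. Indeed, inverting $\pi_0A$ already inverts $\pi_0B$, so the map is injective on $\pi_0$ and a homology isomorphism on unit components.

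Let $\D(\A)$ be the stable $\infty$-category of bounded complexes in $\A$, with the chain homotopy equivalences inverted. It contains $\A$ as a full subcategory with discrete mapping spectra, and additive functors from $\A$ to a stable $\infty$-category extend uniquely to exact functors on $\D(\A)$. We say that an object \emph{lies in $[a,b]$} if it is equivalent to a complex concentrated in these degrees. This property is closed under extensions, as one sees by forming mapping cones. Put
\[
\QF(X)=\hom(X,\Dual X)^{\hC}\qquad\text{and}\qquad\Dual_nX=\Sigma^{-n}\Dual X .
\]
The duality $\Dual_n$ preserves the objects which lie in $[-n,0]$. An \emph{$n$-form} on $X$ is a point $q\in\Omega^{\infty+n}\QF(X)$. It has an adjoint $q_\sharp\colon X\to\Dual_nX$, and $(X,q)$ is an \emph{$n$-dimensional Poincaré object} if $q_\sharp$ is an equivalence. A \emph{Lagrangian} in $(X,q)$ is a map $W\to X$ with a null-homotopy $\eta$ of $q|_W$ such that the induced map $\fib(W\to X)\to\Dual_{n+1}W$ is an equivalence. The null-homotopies of $q|_W$ form a torsor under the $(n+1)$-forms on $W$. In particular, a Lagrangian in $0$ is an $(n+1)$-dimensional Poincaré object.

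\begin{rprop}\label{prop:ranicki}
The following hold naturally in $\A$.
\begin{enumerate}
\item\label{it:thom} \emph{(Algebraic Thom construction.)} Sending $W\to X$ to its fibre gives an equivalence from the space of $n$-dimensional Poincaré objects with a Lagrangian to the space of objects $Z$ with an arbitrary $(n+1)$-form $u$. It identifies $W$ with $\Dual_{n+1}Z$ and $X$ with $\cof(u_\sharp)$.
\item\label{it:union} \emph{(Union.)} If $(W,\eta)$ and $(W',\eta')$ are Lagrangians in $(X,q)$, then $W\times_XW'$ with the difference $\eta'-\eta$ of the two restricted null-homotopies is an $(n+1)$-dimensional Poincaré object.
\end{enumerate}
\end{rprop}

Both constructions are from \cite[\S3]{Ran80}. For \ref{it:thom} as a statement about spaces, see \cite[\S2.4]{I}.

\begin{rdef}
For $n\geq0$, let $\Pn_n(\A)$ be the space of $n$-dimensional Poincaré objects lying in $[-n,0]$. Let $\Pn_n^\partial(\A)$ be the space of such objects together with a Lagrangian lying in $[-n-1,0]$. We call these objects and Lagrangians \emph{short}. Write $\Bd_n(\A)\subseteq\Pn_n(\A)$ for the union of the components which are hit by $\Pn_n^\partial(\A)$, and put
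\[
\Lt^n(\A)=\pi_0\Pn_n(\A)/\pi_0\Bd_n(\A).
\]
\end{rdef}

The diagonal is a short Lagrangian in $(X,q)\oplus(X,-q)$. So $\Bd_n$ is cofinal in $\Pn_n$, and $\Lt^n(\A)$ is a group. Passing from $X$ and $W$ to the complexes $\Dual X$ and $\Dual W$, which lie in $[0,n]$ and $[0,n+1]$, turns this into Ranicki's definition of $\Lt^n$. The functors $\Pn_n$, $\Pn_n^\partial$ and $\Bd_n$ are moduli functors. We have $\Pn_0\simeq\U$, since $\hom(A,\Dual A)$ is discrete for $A\in\A$.

\section{Invariant functors}\label{sec:inv}

In \S\ref{subsec:interval} we introduce the path category $\I\A$ and describe its complexes and their forms. In \S\ref{subsec:loc} we construct the localisation $\Lambda$ and show that Ranicki's groups are invariant.

\subsection{Filtered objects}\label{subsec:interval}

\begin{definition}
For $\A\in\Add$, let $\I\A$ be the category of objects $A$ with a filtration $A_{-1}\subseteq A_0\subseteq A_1=A$ by direct summands, and filtration preserving maps. We write $\gr_{-1}A$, $\gr_0A$ and $\gr_1A$ for the graded pieces. The dual of $A$ is $\Dual A$, filtered by the annihilators $A_0^\perp\subseteq A_{-1}^\perp\subseteq\Dual A$, so that $\gr_j\Dual A=\Dual\gr_{-j}A$. There are duality preserving functors
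\[
d_0,d_1\colon\I\A\to\A\quad\text{and}\quad s\colon\A\to\I\A,\qquad d_0A=A,\quad d_1A=\gr_0A,\quad sA=(0\subseteq A\subseteq A),
\]
with $d_0s=d_1s=\id$.
\end{definition}

The functor $\I\colon\Add\to\Add$ preserves finite products. It will be convenient to record a filtered object as the span $A\leftarrow A_0\to\gr_0A$.

\begin{lemma}\label{lem:spans}
The $\infty$-category $\D(\I\A)$ is naturally equivalent to that of all spans $E=(X_0\leftarrow U\to X_1)$ in $\D(\A)$. Here $d_jE=X_j$, the functor $s$ forms constant spans, and
\[
\gr_{-1}E=\fib(U\to X_1),\qquad\gr_0E=X_1,\qquad\gr_1E=\cof(U\to X_0).
\]
Moreover:
\begin{enumerate}
\item\label{it:range} $E$ lies in $[a,b]$ if and only if its three graded pieces do.
\item\label{it:forms} The functors $d_0$ and $d_1$ induce $\QF(E)\simeq\QF(X_0)\times_{\QF(U)}\QF(X_1)$.
\item\label{it:adjoint} The adjoint of an $n$-form on $E$ induces maps $\gr_jE\to\Dual_n\gr_{-j}E$. For $j=0$ this is the adjoint of the form on $X_1$. The other two are dual to one another, and the composite $\gr_{-1}E\to\Dual_n\gr_1E\to\Dual_nX_0$ is the restriction of the adjoint of the form on $X_0$.
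\end{enumerate}
\end{lemma}

\begin{proof}
Spans are equivalent to diagrams $E_{-1}\to E_0\to E_1$, by taking $E_{-1}=\fib(U\to X_1)$. Let $e_jX$ be the diagram which is $X$ in positions $\geq j$ and zero otherwise, so that $\hom(e_jX,E)=\hom(X,E_j)$. Every object of $\I\A$ is a sum of objects $e_jP$ with $P\in\A$. Hence the evident exact functor from $\D(\I\A)$ to diagrams preserves mapping spectra between objects of $\I\A$, and is fully faithful. Every diagram $E$ is an iterated extension of the $e_j\gr_jE$, which gives essential surjectivity and the non-trivial implication in \ref{it:range}.

For \ref{it:forms}, write $B(X,Y)=\hom(X,\Dual Y)$. If $E,E'\in\I\A$, a map $E\to\Dual E'$ is a pairing of $X_0$ with $X_0'$ whose restriction to $U$ and $U'$ descends to $X_1$ and $X_1'$. That is,
\[
B(E,E')=B(X_0,X_0')\times_{B(U,U')}B(X_1,X_1').
\]
This pullback of abelian groups is also one of spectra, because $B(X_0,X_0')\to B(U,U')$ is onto. Both sides are symmetric and exact in each variable, so the formula extends to all of $\D(\I\A)$. Now take homotopy fixed points. Finally, \ref{it:adjoint} holds because $d_0$ and $d_1$ preserve the duality, which interchanges the transformations $\gr_{-1}\to d_0$ and $d_0\to\gr_1$.
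\end{proof}

\subsection{The localisation}\label{subsec:loc}

\begin{definition}
A functor $\F\colon\Add\to\Spa$ is \emph{invariant} if $s\colon\F(\A)\to\F(\I\A)$ is an equivalence for all $\A$. A \emph{path} between two maps $f_0,f_1\colon\Phi\to\Psi$ of moduli functors is a natural transformation $h\colon\Phi\to\Psi\circ\I$ with $d_0h\simeq f_0$ and $d_1h\simeq f_1$.
\end{definition}

By the Yoneda lemma, the invariant functors are the local objects of $\Fun(\Add,\Spa)$ for the shifts of the maps $\Sigma^\infty_+\Map(\I\A,-)\to\Sigma^\infty_+\Map(\A,-)$. Their inclusion therefore has a left adjoint $\Lambda$ \cite[Proposition 5.5.4.15]{HTT}. Invariant functors are closed under limits, colimits and Postnikov truncations, since these are computed objectwise. In particular, $\Lambda$ preserves colimits as an endofunctor. For a moduli functor $\Phi$ we abbreviate $\Lambda(\Phi^\gp)$ to $\Lambda\Phi$, and note that $\Lambda(\Phi\times\Psi)\simeq\Lambda\Phi\oplus\Lambda\Psi$.

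\begin{lemma}\label{lem:loc}
Let $\Phi$ and $\Psi$ be moduli functors.
\begin{enumerate}
\item\label{it:conn} $\Lambda\Phi$ takes connective values.
\item\label{it:path} If there is a path between $f_0,f_1\colon\Phi\to\Psi$, then $\Lambda f_0\simeq\Lambda f_1$.
\item\label{it:cech} If $\Phi\to\Psi$ is objectwise surjective on $\pi_0$ and $\Phi_\bullet$ is its Čech nerve, then $|\Lambda\Phi_\bullet|\simeq\Lambda\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\tau_{<0}\Lambda\Phi$ is invariant and every map to it from $\Phi^\gp$ is null. So the truncation map of $\Lambda\Phi$ is null, which gives \ref{it:conn}. For \ref{it:path}, the maps $d_0,d_1\colon(\Lambda\Psi)\circ\I\to\Lambda\Psi$ agree, both being inverse to $s$. Hence $f_0$ and $f_1$ agree as maps $\Phi^\gp\to\Lambda\Psi$. For \ref{it:cech}, we have $|\Phi_\bullet|\simeq\Psi$ objectwise, and both $(-)^\gp$ and $\Lambda$ preserve realisations.
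\end{proof}

\begin{lemma}\label{lem:Linv}
The functor $\Lt^n$ is invariant for every $n\geq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spans}, a point of $\Pn_n(\I\A)$ is a span $X_0\leftarrow U\to X_1$ of objects in $[-n,0]$, with forms $q_0$ and $q_1$ which are identified over $U$. This makes $U$ a short Lagrangian in $(X_0,q_0)\oplus(X_1,-q_1)$. Indeed, the map $\cof(U\to X_0\oplus X_1)\to\Dual_nU$ is an extension of the equivalences $\gr_0\to\Dual_n\gr_0$ and $\gr_1\to\Dual_n\gr_{-1}$. Thus $d_0=d_1$ as maps $\Lt^n(\I\A)\to\Lt^n(\A)$, for every $\A$.

Now let $\mu\colon\I\A\to\I(\I\A)$ equip a filtered object with a second copy of its filtration. This functor preserves the duality, and for the outer $d_0$ and $d_1$ we have $d_0\mu=\id$ and $d_1\mu=sd_1$. Applying the first paragraph to $\I\A$, we find that $sd_1=\id$ on $\Lt^n(\I\A)$. Also $d_1s=\id$, so $s$ is an isomorphism.
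\end{proof}

\section{L-theory of short complexes}\label{sec:L}

Here we prove Theorem~\ref{thm:general}~\ref{it:groups}. We reduce it to two propositions in \S\ref{subsec:shift}, and prove these in \S\ref{subsec:caps} and \S\ref{subsec:glue}. Throughout, $n\geq0$ and $m=n+1$. All paths below are built from finite limits, the duality, and sums and restrictions of forms, and are therefore natural in $\A$.

\subsection{Dimension shifting}\label{subsec:shift}

\begin{proposition}\label{prop:null}
We have $\Lambda\Pn_n^\partial\simeq0$.
\end{proposition}

\begin{proposition}\label{prop:glue}
There is an equivalence $\Lambda\Bd_n\simeq\Sigma\Lambda\Pn_{n+1}$.
\end{proposition}

We first draw the consequence.

\begin{proof}[Proof of Theorem~\ref{thm:general}~\ref{it:groups}]
Cofinality gives a fibre sequence $\Bd_n^\gp\to\Pn_n^\gp\to\Lt^n$. Apply $\Lambda$. By Lemma~\ref{lem:Linv} and Proposition~\ref{prop:glue}, the result is a fibre sequence
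\[
\Sigma\Lambda\Pn_{n+1}\lto\Lambda\Pn_n\lto\Lt^n .
\]
Since $\Lambda\Pn_{n+1}$ is connective, we obtain $\pi_0\Lambda\Pn_n\cong\Lt^n$, and $\pi_k\Lambda\Pn_n\cong\pi_{k-1}\Lambda\Pn_{n+1}$ for $k\geq1$. Hence $\Lsh=\Lambda\Pn_0$ is connective, and $\pi_n\Lambda\Pn_0\cong\pi_0\Lambda\Pn_n\cong\Lt^n$.
\end{proof}

\subsection{Contracting null-cobordisms}\label{subsec:caps}

By Proposition~\ref{prop:ranicki}~\ref{it:thom}, we may regard $\Pn_n^\partial(\A)$ as the space of objects $Z$ with an $m$-form $u$ such that
\begin{equation}\label{eq:short}
Z\text{ lies in }[-m,0]\qquad\text{and}\qquad\cof(u_\sharp\colon Z\to\Dual_mZ)\text{ lies in }[-n,0].
\end{equation}
The contraction depends on a choice, which is the analogue of a collection of discs meeting every closed component of a manifold.

\begin{definition}
A \emph{cap} for $(Z,u)$ is a map $p\colon Z\to P$ with $P\in\A$ whose fibre lies in $[-m,-1]$. We write $C$ for the moduli functor of points of $\Pn_n^\partial$ together with a cap.
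\end{definition}

Caps exist: represent $Z$ by a complex in degrees $[-m,0]$ and project onto its term of degree $0$. The choice is immaterial in the following sense.

\begin{lemma}\label{lem:caps}
The forgetful map induces an equivalence $\Lambda C\to\Lambda\Pn_n^\partial$.
\end{lemma}

\begin{proof}
Let $p\colon Z\to P$ and $p'\colon Z\to P'$ be caps. The span $P\oplus P'\xleftarrow{=}P\oplus P'\to P$ is an object of $\I\A$, and $(p,p')$ defines a map to it from $sZ$. The fibre of this map has graded pieces $\Sigma^{-1}P'$, $\fib(p)$ and $0$, all of which lie in $[-m,-1]$. So we have a cap for $s(Z,u)$, whose ends are $(p,p')$ and $p$. Symmetrically, there is one with ends $(p,p')$ and $p'$.

Let $C_\bullet$ be the Čech nerve of the forgetful map, so that $C_k$ classifies $(Z,u)$ with caps $p_0,\dots,p_k$. The diagonal $C_0\to C_k$ has the projection to $p_0$ as a left inverse. The other composite is connected to the identity by two paths, which keep $(Z,u)$ and $p_0$ constant and move each further $p_i$ through $(p_i,p_0)$ to $p_0$. By Lemma~\ref{lem:loc}~\ref{it:path} the simplicial object $\Lambda C_\bullet$ is constant, and we conclude by Lemma~\ref{lem:loc}~\ref{it:cech}.
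\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
By Lemma~\ref{lem:caps}, it suffices to connect the forgetful map $C\to\Pn_n^\partial$ to the zero map by paths. Given $(Z,u,p)$, put $Z'=Z\oplus\Dual_mP$. An $m$-form on this sum consists of a form on each summand and a map $Z\to\Dual_m\Dual_mP\simeq P$. Let $u'$ be the form with components $u$, $0$ and $p$. By Lemma~\ref{lem:spans}~\ref{it:forms}, we obtain $m$-forms on the two spans
\[
E=\bigl(Z'\longleftarrow Z\xrightarrow{\ =\ }Z\bigr)\qquad\text{and}\qquad E'=\bigl(Z'\longleftarrow\Dual_mP\lto0\bigr),
\]
which restrict to $u'$ on the left ends, and to $u$ and $0$ on the right ends. We check \eqref{eq:short} for them over $\I\A$. By Lemma~\ref{lem:spans} this can be done on graded pieces, where we find the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 &\gr_{-1}&\gr_0&\gr_1\\\hline
E&0&Z&\Dual_mP\\
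\cof(E\to\Dual_mE)&P&\cof(u_\sharp)&\Dual_nP\\\hline
E'&\Dual_mP&0&Z\\
\cof(E'\to\Dual_mE')&\Dual_m\fib(p)&0&\Sigma\fib(p)
\end{array}
\]
For the last row, Lemma~\ref{lem:spans}~\ref{it:adjoint} identifies the maps on $\gr_{-1}$ and $\gr_1$ with $\Dual_mp$ and $p$. The entries of the first and third rows lie in $[-m,0]$. Those of the second and fourth lie in $[-n,0]$, since $\fib(p)$ lies in $[-m,-1]$. So $E$ and $E'$ define paths $C\to\Pn_n^\partial\circ\I$, from $(Z',u')$ to $(Z,u)$ and to $0$ respectively.
\end{proof}

\subsection{Gluing null-cobordisms}\label{subsec:glue}

Let $X\in\Pn_n(\A)$, with form $q$, and let $(W,\eta)$ be a short Lagrangian in $X$. If $(W',\eta')$ is a second one, the union $W\times_XW'$ is short, being an extension of $W'$ by $\fib(W\to X)\simeq\Dual_mW$. Conversely, a point $(Y,r)\in\Pn_m(\A)$ is a short Lagrangian in $0$, so we can form the short Lagrangian $(W\oplus Y,\eta+r)$ in $X$. The next lemma compares these operations.

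\begin{lemma}\label{lem:glue}
Let $Y=W\times_XW'$ be the union. There is a natural short Lagrangian in $sX\in\Pn_n(\I\A)$ whose ends are $W\oplus Y$ and $W'$.
\end{lemma}

\begin{proof}
Consider the span
\[
E=\bigl(W\oplus Y\xleftarrow{\ (\pr,\,\id)\ }Y\xrightarrow{\ \pr'\ }W'\bigr).
\]
The map $W\oplus Y\to X$ vanishes on the second summand, so the square defining $Y$ provides a map $E\to sX$. The form on $Y$ is $r=\eta'|_Y-\eta|_Y$. Hence the null-homotopy $\eta+r$ on the left end and the null-homotopy $\eta'$ on the right end have canonically identified restrictions to $Y$. By Lemma~\ref{lem:spans}~\ref{it:forms}, they assemble to a null-homotopy of $sq|_E$.

Put $Z=\fib(W\to X)$. Then $\gr_{-1}E=\fib(\pr')\simeq Z$ and $\gr_0E=W'$, and the inclusion of the first summand gives an equivalence $W\simeq\gr_1E$. So $E$ lies in $[-m,0]$.

It remains to see that $\varphi\colon\fib(E\to sX)\to\Dual_mE$ is an equivalence. The maps $d_0\varphi$ and $\gr_0\varphi$ are equivalences because $W\oplus Y$ and $W'$ are Lagrangians. By the five lemma it suffices to treat $\gr_{-1}\varphi$. Under the above identifications, this is the composite
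\[
Z\lto Z\oplus Y\xrightarrow{\ d_0\varphi\ }\Dual_mW\oplus\Dual_mY\lto\Dual_mW .
\]
The first map has the identity as its first component, and $d_0\varphi$ is diagonal. The composite is therefore the equivalence $Z\to\Dual_mW$ of the Lagrangian $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Let $T_\bullet$ be the Čech nerve of $\Pn_n^\partial\to\Bd_n$. Thus $T_k$ classifies short Poincaré objects $X$ with short Lagrangians $W_0,\dots,W_k$. For $k\geq1$ and $t=(X;W_0,\dots,W_{k-1})$, define
\begin{align*}
\gamma&\colon T_k\lto T_{k-1}\times\Pn_m, & \gamma(t,W_k)&=(t,\,W_{k-1}\times_XW_k),\\
\alpha&\colon T_{k-1}\times\Pn_m\lto T_k, & \alpha(t,Y)&=(t,\,W_{k-1}\oplus Y).
\end{align*}
The composite $\gamma\alpha$ is a map over $T_{k-1}$ and restricts to the identity of $0\times\Pn_m$. So $\Lambda(\gamma\alpha)$ is a triangular matrix with identities on the diagonal, and hence an equivalence. Lemma~\ref{lem:glue} gives a path from $\alpha\gamma$ to the identity, constant in $t$. It follows that $\Lambda\gamma$ is an equivalence.

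By Proposition~\ref{prop:null} we have $\Lambda T_0\simeq0$. By induction on $k$, the unions of consecutive Lagrangians then induce equivalences $\Lambda T_k\simeq(\Lambda\Pn_m)^k$. These factor through the Segal maps $\Lambda T_k\to(\Lambda T_1)^k$, which are therefore equivalences too. Thus $\Lambda T_\bullet$ is the bar construction on $\Lambda T_1\simeq\Lambda\Pn_m$, and Lemma~\ref{lem:loc}~\ref{it:cech} gives $\Lambda\Bd_n\simeq|\Lambda T_\bullet|\simeq\Sigma\Lambda\Pn_m$.
\end{proof}

\section{Grothendieck-Witt theory of filtered objects}\label{sec:GW}

We now prove Theorem~\ref{thm:general}~\ref{it:cofibre}. We compute $\GW(\I\A)$ in \S\ref{subsec:add}, and deduce the fibre sequence in \S\ref{subsec:seq}. This section is independent of \S\ref{sec:L}.

\subsection{Additivity}\label{subsec:add}

An object of $\U(\I\A)$ is a unimodular form $N$ in $\A$ with an isotropic direct summand $J$, the filtration being $J\subseteq J^\perp\subseteq N$.

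\begin{proposition}\label{prop:add}
The functor $\rho\colon\U(\I\A)\to\U(\A)\times\A^\simeq$ given by $(N,J)\mapsto(J^\perp/J,J)$ induces an equivalence $\GW(\I\A)\simeq\GW(\A)\oplus\K(\A)$.
\end{proposition}

The proof requires a lemma. We fix $\A$ and write $\U=\U(\A)$. For $Y\in\A$, let $S(Y)$ be the abelian group of all symmetric forms on $Y$. For $q\in S(Y)$, let $H_q$ be $Y\oplus\Dual Y$ with the unimodular form $\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)$, and let $e\colon Y\to H_q$ be the inclusion. Let $\U^Y$ be the groupoid of unimodular forms $(N,b)$ with an arbitrary map $f\colon Y\to N$. It is symmetric monoidal under $(N,f)+(N',f')=(N\oplus N',(f,f'))$.

\begin{lemma}\label{lem:eichler}
The symmetric monoidal functor $\pi\colon\U^Y\to\U\times S(Y)$, $(N,f)\mapsto(N,f^*b)$, is an equivalence on group completions.
\end{lemma}

\begin{proof}
For $q=f^*b$, the formula
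\[
(x,y,\xi)\longmapsto\bigl(x+fy,\ y,\ \xi-(\Dual f\circ b)x\bigr)
\]
defines an isometry $N\oplus H_q\to N\oplus H_0$, as one sees by expanding the form on the target. It is an isomorphism
\[
(N,0)+(H_q,e)\cong(N,f)+(H_0,e)
\]
in $\U^Y$, natural in $(N,f)$. So translation by $(H_0,e)$ factors through $\pi$, and the kernel of $\pi_*$ on homology is annihilated by the component of $(H_0,e)$. On the other hand,
\[
(N,q)+\pi(H_q,0)=\pi\bigl((N,0)+(H_q,e)\bigr)
\]
for every $q\in S(Y)$, naturally in $N$. Hence the cokernel of $\pi_*$ vanishes after inverting $\pi_0\U^Y$, and this also inverts all components of the target. Now apply Theorem~\ref{thm:gp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:add}]
We first work with a fixed $J\in\A$, and put $V=\Dual J$. Let $\U_J$ be the groupoid of unimodular forms $N$ with an embedding of $J$ as an isotropic summand. The form gives a split surjection $N\to V$ with kernel $J^\perp$. The groupoid $\U_J$ is symmetric monoidal under the Baer sum
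\[
N\boxplus N'=(N\times_VN')/J ,
\]
which is the isotropic reduction of $N\oplus N'$ along the antidiagonal copy of $J$. Its distinguished summand is the image of either copy of $J$, and the unit is the hyperbolic form $H(J)=J\oplus V$. The functor $r\colon\U_J\to\U$, $N\mapsto J^\perp/J$, is symmetric monoidal. We claim that it is an equivalence on group completions.

Let $G_k$ be the groupoid of $N\in\U_J$ with sections $\sigma_0,\dots,\sigma_k$ of $N\to V$. Sections of $N$ and $N'$ combine to one of $N\boxplus N'$. So $G_\bullet$ is the Čech nerve of the essentially surjective symmetric monoidal functor $G_0\to\U_J$, and $|G_\bullet|\simeq\U_J$ as monoids. Pulling back the form $b$ of $N$ along $\sigma=(\sigma_0,\dots,\sigma_k)$ defines a map of simplicial monoids
\begin{equation}\label{eq:sections}
G_\bullet\lto\U\times S(V^{\bullet+1}),\qquad(N,\sigma)\longmapsto(rN,\sigma^*b).
\end{equation}
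To analyse it, put $a=\sigma_0^*b$. The section $\sigma_0$ determines an orthogonal splitting $N\cong rN\oplus H_a$, in which $J^\perp=rN\oplus J$. The remaining sections amount to an arbitrary map
\[
\tau=(\sigma_i-\sigma_0)_{i\geq1}\colon V^k\lto rN\oplus J,
\]
say with components $f$ and $c$. The data $(rN,f)$, $a$ and $c$ are additive under Baer sum, and give an equivalence of monoids
\[
G_k\simeq\U^{V^k}\times S(V)\times\Hom(V^k,J).
\]
In the coordinates $(\sigma_0,\tau)$, the form $\sigma^*b$ has diagonal blocks $a$ and $f^*b$ and off-diagonal block $c$. So in degree $k$, the map \eqref{eq:sections} is the product of the functor $\pi$ of Lemma~\ref{lem:eichler} for $Y=V^k$ with the identity of $S(V)\times\Hom(V^k,J)$. It is thus an equivalence on group completions. Finally, the simplicial abelian group $S(V^{\bullet+1})$ is contractible: restriction along the projections $V\oplus V^{k+1}\to V^{k+1}$ is an extra degeneracy for its augmentation to $S(0)=0$. Taking realisations proves the claim.

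The monoid $\U$ acts on $\U_J$ by orthogonal sum, and adding $N'\in\U$ is the same as taking the Baer sum with $N'\oplus H(J)$. The objects $N'\oplus H(J)$ are cofinal in $\U_J$, because $(rN\oplus H_a)\boxplus H_{-a}\cong rN\oplus H(J)$. By Theorem~\ref{thm:gp}, the claim therefore says that
\[
r_*\colon\rH_*(\U_J)[\pi_0(\U)^{-1}]\lto\rH_*(\U)[\pi_0(\U)^{-1}]
\]
is an isomorphism.

Now let $J$ vary. The functor $\rho$ is a $\U$-equivariant map over $\A^\simeq$, and its fibre over $J$ is $r\colon\U_J\to\U$. Localisation is exact and commutes with the homology of $\A^\simeq$. So the Serre spectral sequence shows that $\rho$ is a homology isomorphism after inverting $\pi_0\U$. It remains one after inverting all of $\pi_0\U(\I\A)$, which surjects onto $\pi_0(\U\times\A^\simeq)$. We conclude by Theorem~\ref{thm:gp}.
\end{proof}

\subsection{The fibre sequence}\label{subsec:seq}

We recall how the hyperbolic map arises. Let $\Hyp\A$ be $\A\times\A$ with the duality $(A,B)\mapsto(\Dual B,\Dual A)$. Interchanging the factors is a $\Ct$-action in $\Add$, and the direct sum $\Hyp\A\to\A$ is equivariant for the trivial action on $\A$. The first projection identifies $\U(\Hyp\A)$ with $\A^\simeq$. Under this identification, the action becomes $A\mapsto\Dual A$ and the direct sum becomes $A\mapsto H(A)$. The hyperbolic map is the induced natural transformation
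\[
\hyp\colon\K(\A)_{\hC}=\GW(\Hyp\A)_{\hC}\lto\GW(\A).
\]

\begin{proof}[Proof of Theorem~\ref{thm:general}~\ref{it:cofibre}]
Let $\F$ be the cofibre of $\hyp$. It suffices to show that $\F$ is invariant and that $\Lambda(\K_{\hC})\simeq0$, for then $\Lambda\GW\simeq\Lambda\F\simeq\F$ under $\GW$.

The functor $\A^\simeq\to(\I\A)^\simeq$ sending $A$ to $(0\subseteq0\subseteq A)$ is a path from the identity to zero. Hence $\Lambda\K\simeq0$ by Lemma~\ref{lem:loc}~\ref{it:path}. Since $\Lambda$ preserves colimits, also $\Lambda(\K_{\hC})\simeq0$.

By Proposition~\ref{prop:add}, the functor $\gr_{-1}$ identifies the cofibre of $s\colon\GW(\A)\to\GW(\I\A)$ with $\K(\A)$, naturally in $\A\in\Add$. We apply this to the equivariant functor $\Hyp\A\to\A$, using that $\I\Hyp\A=\Hyp\I\A$. The result is
\[
\cof\bigl(\F(\A)\xrightarrow{\ s\ }\F(\I\A)\bigr)\simeq\cof\bigl(\K(\A\times\A)_{\hC}\xrightarrow{\ \oplus\ }\K(\A)\bigr),
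\]
where $\Ct$ acts by interchanging the factors. Now $\K(\A\times\A)\simeq\K(\A)\oplus\K(\A)$ is the induced $\Ct$-spectrum and $\oplus$ is the fold map. So the right hand side vanishes, and $\F$ is invariant.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}, and with it that of Theorem~\ref{thm:main}.

\begin{thebibliography}{CDH$^+$III}

\bibitem[CDH$^+$I]{I} B.~Calmès, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023), article 10.

\bibitem[CDH$^+$II]{II} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, Acta Math. \textbf{235} (2025), 149--400.

\bibitem[CDH$^+$III]{III} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck-Witt groups of rings}, arXiv:2009.07225.

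\bibitem[Dja12]{Dja12} A.~Djament, \emph{Sur l'homologie des groupes unitaires à coefficients polynomiaux}, J. K-Theory \textbf{10} (2012).

\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[Gra76]{Gra76} D.~Grayson, \emph{Higher algebraic K-theory II (after Daniel Quillen)}, Lecture Notes in Math. 551, Springer, 1976.

\bibitem[HM]{HM} L.~Hesselholt and I.~Madsen, \emph{Real algebraic K-theory}, unpublished manuscript.

\bibitem[HS21]{HS} F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, with an appendix by Y.~Harpaz, arXiv:2103.13911.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[MaS24]{MS24} D.~Marlowe and M.~Schlichting, \emph{Higher K-theory of forms III: from chain complexes to derived categories}, arXiv:2411.09401.

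\bibitem[McS76]{McS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[Ran80]{Ran80} A.~Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. (3) \textbf{40} (1980), 87--192.

\bibitem[Sch10]{Sch10} M.~Schlichting, \emph{Hermitian K-theory of exact categories}, J. K-Theory \textbf{5} (2010).

\bibitem[Sch17]{Sch17} \bysame, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017).

\bibitem[Sch21]{Sch21} \bysame, \emph{Higher K-theory of forms I. From rings to exact categories}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem[Sch24]{Sch24} \bysame, \emph{Higher K-theory of forms II. From exact categories to chain complexes}, arXiv:2411.08746.

\bibitem[WW14]{WW} M.~Weiss and B.~Williams, \emph{Automorphisms of manifolds and algebraic K-theory: Part III}, Mem. Amer. Math. Soc. \textbf{231} (2014).

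\end{thebibliography}

\end{document}
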